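\documentclass{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\par\smallskip\noindent{\bf Proof:}\ }{\hfill$\diamond$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\restate}[2]{\par\medskip\noindent{\bf Theorem~\ref{#1}}\ {\it #2}\par\smallskip}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\tok}{tokens}
\newcommand{\LL}{\mbox{\sc Landlord}}
\newcommand{\Team}{\mbox{\sc Team}}
\newcommand{\Sub}{\mbox{\sc Sublet}}
\newcommand{\lru}{\mbox{\sc Lru}}
\newcommand{\fifo}{\mbox{\sc Fifo}}
\newcommand{\OPT}{\mbox{\sc Opt}}
\newcommand{\tab}{\hspace{0.2in}}

\begin{document}

\title{\Large On-Line File Caching for Almost All Cache Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In file caching, files of arbitrary size and retrieval cost are requested one
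at a time and must be served from a cache of size $k$. Young's \LL\ algorithm
pays at most $k/(k-h+1)$ times the optimal cost for a cache of size $h$, and at
any one size $k$ no deterministic algorithm does better. This guarantee allows
a ratio above $c$ at about $h/c$ of the sizes $k\ge h$.

We show that far fewer sizes need to suffer. For every $c$ we give a
deterministic on-line algorithm that, for every request sequence and every $h$,
has ratio $O(c)$ at all but $O(\sqrt{h/c}+h2^{-c})$ of the sizes $k\ge h$. Both
terms are necessary.

We then determine optimal $(\epsilon,\delta,n)$-loose competitive ratios. Put
$R=(1/\delta)\log(2/\epsilon)$; Young's bound is $O(R)$. For
$\epsilon\le\delta^2$ the best deterministic ratio is
$\Theta(\min\{n,\,R^2/n+\log R\})$. Once $n\ge R^2$, this is exponentially
smaller than Young's bound and matches the best randomized ratio. We also find
the tight ratios of randomized algorithms and of least-recently-used, answering
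questions of Young.
\end{abstract}

\section{Background and Statement of Results}

An instance of {\em file caching} is a sequence $r$ of requests to files. Each
file $f$ has a positive integer $\size(f)$ and a non-negative $\cost(f)$. An
algorithm manages an initially empty cache that holds files of total size at
most $k$. A requested file that is absent must be loaded, at its cost. An {\em
on-line} algorithm chooses what to evict without seeing later requests.

We write $\cost(A,k,r)$ for the cost of algorithm $A$ with cache size $k$, and
\OPT\ for the optimal off-line algorithm. For randomized $A$ this is the
expected cost on the fixed sequence $r$. The {\em competitive ratio} for sizes
$h\le k$ is the worst case of $\cost(A,k,r)/\cost(\OPT,h,r)$, with no additive
constant. Logarithms are to base 2, and all constants hidden by $O$, $\Omega$
and $\Theta$ are absolute.

\paragraph{Uniform sizes.}
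{\em Paging} is the case of unit sizes and costs. Sleator and Tarjan \cite{ST}
showed that its best deterministic ratio is $k/(k-h+1)$, attained by
least-recently-used (\lru) and first-in-first-out (\fifo). Randomization lowers
this to $\Theta(1+\log\frac{k}{k-h+1})$ \cite{Fiat,Young91}. Bansal, Buchbinder
and Naor \cite{BBNw} extended the randomized bound to unit sizes and arbitrary
costs.

\paragraph{Arbitrary sizes and costs.}
Young \cite{Young02} proved that the deterministic algorithm \LL\ is
$\frac{k}{k-h+1}$-competitive for file caching. Cao and Irani \cite{CI}
independently treated $h=k$. Among randomized algorithms, Bansal, Buchbinder
and Naor \cite{BBNg} obtained the ratio $O(\log^2k)$, and Adamaszek, Czumaj,
Englert and R\"acke \cite{ACER} improved it to $O(\log k)$.

\paragraph{Few random bits.}
For paging with $h=k$, there are $m$ deterministic algorithms whose average
ratio is $O(k/m+\log 2m)$; see Komm and Kr\'alovi\v{c} \cite{KK}, and Yan and
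Gan \cite{YG} for the exact value. Related results are known for metrical task
systems \cite{CM} and $k$-server \cite{CC}. These bound an average over
algorithms that share one cache size.

\paragraph{This paper: almost all cache sizes.}
The deterministic lower bound uses a sequence tailored to one cache size. We
ask at how many sizes a single sequence can be bad. \LL's guarantee leaves
about $h/c$ sizes $k\ge h$ at which the ratio may exceed $c$, and \lru\ can
really be bad at $\Omega(h/c)$ sizes (Lemma~\ref{stack}). Our main result
reduces this number.

\newcommand{\mainthm}{There is a constant $C$ such that for every $c\ge1$ some
deterministic on-line file caching algorithm $A$ has the following property.
For every sequence $r$ and every $h$, all but at most
$C\,(\sqrt{h/c}+h2^{-c})$ of the sizes $k\ge h$ satisfy
\[\cost(A,k,r)\le C\,c\cdot\cost(\OPT,h,r).\]
Moreover, $\cost(A,k,r)\le16\cost(\LL,k,r)$ for every $k$.}
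\begin{theorem}\label{main}\mainthm\end{theorem}

Thus if $g\le h$ exceptional sizes are tolerated, the ratio falls from $h/g$ to
$O(h/g^2+\log(2h/g))$. The algorithm depends on $c$ but not on $h$. It uses its
own cache size in place of a random seed. We make no claim about its running
time.

The building block is a small team of deterministic algorithms with low total
cost. Choosing one member at random gives the following.

\newcommand{\randthm}{For all $h\le k$ there is a randomized on-line file
caching algorithm with competitive ratio $O(1+\log\frac{k}{k-h+1})$.}
\begin{theorem}\label{rand}\randthm\end{theorem}

We have not found this bound stated for general sizes and $h<k$, but its proof
adapts the methods of \cite{BBNg,ACER}. The main new work is the passage from
teams to Theorem~\ref{main}.

\paragraph{This paper: optimal loose competitiveness.}
Young \cite{Young94,Young02} introduced the following measure of performance at
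typical cache sizes; see also Roughgarden's survey \cite{Rough}. Let $S(r)$ be
the sum of the costs of all requests in $r$, with repetitions.

\begin{definition}[\cite{Young02}]
Algorithm $A$ is {\em $(\epsilon,\delta,n)$-loosely $c$-competitive} if, for
each $r$, the inequality
\begin{equation}\label{loosedef}
\cost(A,k,r)\le\max\{c\cdot\cost(\OPT,k,r),\ \epsilon\,S(r)\}
\end{equation}
fails for at most $\delta n$ of the sizes $k\in\{1,\ldots,n\}$. It is {\em
$(\epsilon,\delta)$-loosely $c$-competitive} if this holds for all $n$.
\end{definition}

Throughout, $0<\epsilon,\delta\le1/2$ and
\[R=(1/\delta)\log(2/\epsilon).\]
Young \cite{Young02} showed that every $\frac{k}{k-h+1}$-competitive algorithm
is $(\epsilon,\delta)$-loosely $O(R)$-competitive, and that this is tight for
flush-when-full. He also showed that the randomized marking algorithm for
paging achieves $O(\log R)$. We know of no later improvement.

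\newcommand{\loosethm}{For file caching:
(a) for every $n$, some deterministic on-line algorithm is
$(\epsilon,\delta,n)$-loosely $O(\min\{n,\,R^2/n+\log R\})$-competitive;
(b) some randomized on-line algorithm is $(\epsilon,\delta,n)$-loosely
$O(1+\log\min\{n,R,1/\epsilon\})$-competitive for every $n$.}
\begin{theorem}\label{loose}\loosethm\end{theorem}

\begin{corollary}\label{loosecor}
A single deterministic algorithm, depending only on $\epsilon$ and $\delta$, is
$(\epsilon,\delta,n)$-loosely $O(\log R)$-competitive for all $n\ge R^2$.
\end{corollary}

Finally, we prove matching lower bounds. They hold already for paging.

\newcommand{\tightthm}{Let $1\le g\le h$. For every deterministic on-line
paging algorithm $A$ there is a sequence $r$ on which all $g$ sizes
$k\in[h,h+g)$ satisfy
\[\cost(A,k,r)\ge\Omega\big(h/g^2+\log(2h/g)\big)\cdot\cost(\OPT,h,r).\]
The bound $\Omega(\log(2h/g))$ also holds for randomized $A$.}
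\begin{theorem}\label{tight}\tightthm\end{theorem}

\newcommand{\lowerthm}{Let $A$ be an $(\epsilon,\delta,n)$-loosely
$c$-competitive on-line paging algorithm.
\begin{itemize}
\item[(a)] If $A$ is deterministic and $\epsilon\le\delta^2$, then
$c=\Omega(\min\{n,\,R^2/n+\log R\})$.
\item[(b)] If $A$ is \lru\ or \fifo, then $c=\Omega(\min\{n,R\})$.
\item[(c)] Even if $A$ is randomized,
$c=\Omega(1+\log\min\{n,R,1/\epsilon\})$.
\end{itemize}
Also, every deterministic on-line paging algorithm that is
$(\epsilon,\delta)$-loosely $c$-competitive has $c=\Omega(R)$.}
\begin{theorem}\label{lower}\lowerthm\end{theorem}

Young asked for the loose competitiveness of \lru, for its comparison with
\fifo, and for lower bounds on arbitrary deterministic and randomized
algorithms. Theorem~\ref{lower} answers these questions up to constant factors.
In particular, if one ratio must serve for all $n$, then \LL\ is optimal among
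deterministic algorithms. The obstruction, however, occurs only when $n$ is of
order $R$.

\paragraph{Conventions.}
If $r$ requests a file larger than $k$, all costs at size $k$ are infinite and
(\ref{loosedef}) counts as true. Our algorithms load files only on request but
may evict at any time. Postponing evictions until space is needed never adds
cost.

Let $W(r)$ be the total cost of the {\em distinct} files in $r$. Every
algorithm pays between $W(r)$ and $S(r)$, if its cost is finite. To {\em
follow} a simulated algorithm from some moment on is to empty the cache and
then copy that algorithm's evictions. This costs at most $W(r)$ plus what the
simulated algorithm pays in that period.

For an interval $I$ of $r$, let $E(x,I)$ be the least total cost of the {\em
evictions} in a schedule that serves $I$ from an empty cache of size $x$. It is
infinite if $I$ requests a file larger than $x$. A schedule restricts to a
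subinterval by keeping only the files requested so far in that subinterval.
Hence $E(x,I)$ cannot increase when $x$ grows or $I$ shrinks, and
\begin{equation}\label{super}
\textstyle\sum_jE(h,I_j)\le\cost(\OPT,h,r)
\quad\mbox{for disjoint intervals $I_j$.}
\end{equation}

\section{Analysis of \Team}

The algorithm \Team\ (Figure~\ref{figteam}) controls $m$ caches, called its
{\em members}. As in \LL, files pay rent. A file that has paid half its cost
starts to produce {\em tokens}, and a member holding a token of a file must
keep that file out of its cache. Exponential growth with truncated sizes comes
from \cite{BBNg}. The discrete tokens and their distribution follow the
rounding ideas of \cite{BBNg,ACER}. We give full proofs because we need the
dependence on $h$ and $m$.

\begin{figure}[t]
\begin{center}
\framebox{\parbox{0.95\textwidth}{
\underline{Algorithm $\Team(h,k,m)$}
\smallskip

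Keep a set $U$ of files, initially empty, and $z[f]\in[0,1]$ for each $f\in U$.
Write $\Delta=\size(U)-h$. Let $\tok(f)=\lfloor m^{2z[f]-1}\rfloor$ if $f\in U$
and $z[f]\ge1/2$, and $\tok(f)=0$ otherwise.
\smallskip

On a request to file $p$:

1. Drop files of cost $0$ from $U$. Add $p$ to $U$ and set $z[p]\leftarrow0$.

2. {\bf while} $\size(U)>k$ and
$\sum_f\tok(f)\min\{\size(f),\Delta\}<7m\Delta$:

3. \tab Raise each $z[f]$, $f\in U\setminus\{p\}$, at rate
$\min\{\size(f),\Delta\}/\cost(f)$.

4. \tab Drop a file $f$ from $U$ when $z[f]$ reaches $1$.

5. Each member evicts the files outside $U$ and the files of which it holds a
token, and then loads $p$ if necessary.
}}
\end{center}
\caption{A team of $m$ caches of size $k$. Step 3 runs in continuous time.
Tokens are distributed by Lemma~\ref{tokens} as they are created and deleted.}
\label{figteam}
\end{figure}

\begin{lemma}\label{tokens}
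Suppose tokens of files of positive cost are created and deleted one at a time,
and no file ever has more than $m$. Two copies of each token can be assigned
on-line to $m$ members so that the following hold.
\begin{itemize}
\item[(a)] If handing a member a copy for file $f'$ costs $\cost(f')$, then
creating or deleting a token of $f$ costs $O(\cost(f))$.
\item[(b)] For any $\Delta>0$ with
$\sum_f\tok(f)\min\{\size(f),\Delta\}\ge7m\Delta$, each member holds copies for
distinct files of total size at least $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Call the two copies red and blue. A token of $f$ has {\em level}
$\lfloor\log_4\cost(f)\rfloor$ and {\em class} $\lfloor\log\size(f)\rfloor$.
Order the tokens by size, breaking ties in a fixed way. Let $T_\ell$ consist of
the $m$ largest tokens of level at least $\ell$, or all of them if there are
fewer. We keep two invariants for every $\ell$.
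\begin{itemize}
\item {\bf Red.} In each class, the numbers of red copies of level at least
$\ell$ held by any two members differ by at most one. No member has two red
copies for one file.
\item {\bf Blue.} The blue copies of $T_\ell$ are held by distinct members.
\end{itemize}
A new red copy goes to a member with no red copy for that file, and a new blue
copy goes to any member. After a creation or deletion at level $\ell_0$, we
repair each color at levels $\ell_0,\ell_0-1,\ldots$ in turn. Let $q$ count the
changes made in that color before level $\ell$ is repaired, including the
creation or deletion itself. We claim that $2q$ moves of level-$\ell$ copies
suffice. Such moves do not disturb higher levels.

For red, consider the members' counts in the affected class at levels at least
$\ell$. There is an integer $a$ such that $[a,a+1]$ contains all the old counts
and also the new average. The distances of the current counts from this
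interval sum to at most $2q$. Suppose the largest count exceeds the smallest by
two or more. Higher levels are balanced, so the first member has more
level-$\ell$ copies than the second. It can therefore give the second a copy
for a file that the second lacks. This lowers the sum of distances by at least
one.

For blue, the tokens of $T_\ell$ above level $\ell$ lie in $T_{\ell+1}$ and so
have distinct holders. If two tokens of $T_\ell$ share a holder, one of them
has level $\ell$, and we move it to a member holding none of $T_\ell$. At most
one token is new to $T_\ell$ and at most $q-1$ have been moved, so $q$ moves
suffice.

Thus $q$ at most triples from one level to the next. The moves in each color
cost at most $\sum_{j\ge0}2\cdot3^j4^{\ell_0-j+1}\le32\cost(f)$, proving (a).

For (b), if $m$ tokens have size at least $\Delta$, the blue invariant at the
lowest level gives one to each member. Otherwise the tokens of size below
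$\Delta$ have total size at least $6m\Delta$. If class $i$ has $t_i$ tokens,
then $\sum_{2^i<\Delta}2^it_i\ge3m\Delta$. By the red invariant, each member
holds copies for distinct files of total size at least
$\sum_{2^i<\Delta}2^i(t_i/m-1)\ge3\Delta-2\Delta$.
\end{proof}

\begin{lemma}\label{team}
There is a constant $C_1$ such that the following holds. Let $h\le k$,
$\rho=k/(k-h+1)$ and $E=E(h,r)<\infty$. The members of $\Team(h,k,m)$ are valid
algorithms with cache size $k$, and their total cost on $r$ is at most
\[mW(r)+C_1\big(\min\{\rho E,\,S(r)\}+E\,m\ln m\big).\]
\end{lemma}

\begin{proof}
The loop ends because $\size(p)\le k$ and every other file of $U$ is eventually
dropped. At that point either $U$ fits in the cache, or by
Lemma~\ref{tokens}(b) each member omits size at least
$\Delta\ge\size(U)-k$. The file $p$ has no tokens. So the members are valid.

Let $\tau$ measure the time spent in step 3. Say that $f$ pays {\em rent} at
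rate $\min\{\size(f),\Delta\}$ while $z[f]$ rises. After each request to $f$,
it pays at most $\cost(f)$ before its next request.

Fix a schedule attaining $E$. Its cache contains $p$ and omits files of
$U\setminus\{p\}$ of total size at least $\Delta$. Together these files pay
rent at rate at least $\Delta$. The schedule has evicted each of them since its
last request, and we charge the rent to that eviction. This gives
\[\textstyle\int\Delta\,d\tau\le E.\]

During the loop $\Delta\ge k-h+1$, so $\size(U)=h+\Delta\le2\rho\Delta$. The
total rent is therefore at most $2\rho E$. Give each token the cost of its
file. The first token created after a request to $f$ requires rent
$\cost(f)/2$, so first tokens cost at most $\min\{4\rho E,S(r)\}$ in all.

Later tokens are bounded by the growth of $m^{2z[f]-1}$ for $z[f]\ge1/2$, where
this quantity is at most $2\tok(f)$. Their cost is therefore at most
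\[\int4\ln m\sum_f\tok(f)\min\{\size(f),\Delta\}\,d\tau\ \le\ 28\,E\,m\ln m,\]
using the loop condition.

A member evicts a file of positive cost only after being handed a copy of one
of its tokens, or because the file was dropped in step 4. In the second case
the file has reached $m$ tokens, which pay for all $m$ evictions. By
Lemma~\ref{tokens}(a), all evictions together cost a constant times the cost of
the tokens created. Each member pays at most $W(r)$ plus the cost of its
evictions.
\end{proof}

\restate{rand}{\randthm}
\begin{proof}
Run a uniformly random member of $\Team(h,k,\lceil\rho\rceil)$. Both $W(r)$ and
$E(h,r)$ are at most $\cost(\OPT,h,r)$, so Lemma~\ref{team} gives the bound.
\end{proof}

\section{Analysis of \Sub}

We now prove Theorem~\ref{main}. Nearby cache sizes share a team, and each size
tries the members in its own fixed order. The orders are chosen by a union
bound, as in Adleman's derandomization \cite{Adleman}. There are infinitely
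many request sequences, so we must show that everything relevant about a
sequence has a short description. Wider groups of sizes can use smaller teams,
which have shorter descriptions, but they must compete with smaller off-line
caches. Each size adjusts the width of its group as the requests arrive.

Round $c$ up to a power of two that is at least 2. For each power of two $N$ we
treat the sizes $k\in[N,2N)$ together. If $N\le c$ we simply run \LL, so assume
$N>c$. For now we are also given a {\em budget} $B>0$, which stands for an
upper bound on the optimal cost.

\paragraph{Blocks.}
Let $g$ be the least power of two with $g\ge\max\{\sqrt{N/c},\,N2^{-c}\}$. Then
$g\le N/c$. Define $s$ by $2^sg=N/c$. We have
\begin{equation}\label{params}
2^s\le g,\qquad N/g\le2^c,\qquad s\le c.
\end{equation}
A {\em block} of height $i\in\{0,\ldots,s\}$ is an interval
$v=[K,K+w)\subseteq[N,2N)$, where $w=2^ig$ and $w$ divides $K$. The blocks form
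binary trees, with roots at height $s$ and leaves at height $0$. Put
\[x_v=K-w,\qquad y_v=K+w,\qquad m_i=2^{s-i}=N/(cw).\]
Note that $x_v\ge N/2$.

\paragraph{Rounds.}
An interval $I$ of requests is {\em $x$-heavy} if $E(x,I)>B/c$. Cut $r$
greedily into {\em $x$-rounds}: a round finishes at the first request that
makes it $x$-heavy. The last round may be unfinished. This can be done on-line.
The {\em rounds of block $v$} are the $x_v$-rounds.

In each of its rounds, block $v$ simulates a fresh copy of $\Team(x_v,K,m_i)$
on all requests except the one that finishes the round. Here $\rho\le2cm_i$ and
$\ln m_i\le c$. If $W(r)\le B$, Lemma~\ref{team} bounds the team's total cost
in the round by $(1+3C_1)m_iB$. Put $C_2=2(1+3C_1)$, and say that a member {\em
fails} once its cost in the round exceeds $C_2B$. Then
\begin{equation}\label{half}
\mbox{if $W(r)\le B$, fewer than half of the members fail in any round.}
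\end{equation}

For each $k\in[N,2N)$, each $t\le12c$ and each height $i$, we will fix a
permutation $\pi(k,t,i)$ of $\{1,\ldots,m_i\}$. The algorithm is shown in
Figure~\ref{figsub}. Its visits do not depend on the permutations.

\begin{figure}[t]
\begin{center}
\framebox{\parbox{0.95\textwidth}{
\underline{Algorithm $\Sub(B)$ with cache size $k$}
\smallskip

Let $v$ be the root containing $k$. Repeat the following {\em visit} to $v$:
\smallskip

1. Take part in three consecutive rounds of $v$, starting with the round that
contains the next request. In each of them:

2. \tab Let this be the $t$th round that $k$ takes part in, and let $i$ be the
height of $v$. Follow the first member, in the order $\pi(k,t,i)$, that has not
failed up to and including the current request.

3. \tab Serve the request that finishes the round from an emptied cache.

4. {\bf if} the last two rounds together form a $y_v$-heavy interval {\bf then}

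5. \tab the verdict is {\em up}: replace $v$ by its parent, if it has one;

6. {\bf else} the verdict is {\em down}: replace $v$ by its child containing
$k$, if any.
}}
\end{center}
\caption{The algorithm for a known budget. A visit may join its first round
part way through. If $t>12c$ or all members have failed, the cache holds just
the requested file; this case does not arise in the analysis.}
\label{figsub}
\end{figure}

For the next two lemmas, consider $r$, $B$ and $h$ with $\cost(\OPT,h,r)\le B$.
Then $W(r)\le B$, and by (\ref{super}),
\begin{equation}\label{few}
\mbox{any family of disjoint $h$-heavy intervals has fewer than $c$ members.}
\end{equation}
Call a size $k\in[N,2N)$ {\em active} if $h+2g\le k<h+N/c$. The active sizes
lie in at most two roots. We may assume that there are some, so $s\ge2$. A
block $v$ containing an active size has $y_v>h$, and if it is a leaf then also
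$x_v>h$.

\begin{lemma}\label{visits}
(a) Each active size takes part in at most $12c$ rounds.
(b) Over all blocks of height $i$, at most $162c(i+1)$ rounds have an active
size taking part.
\end{lemma}

\begin{proof}
(a) A finished visit contains an $h$-heavy interval if its verdict is up or its
block is a leaf. By (\ref{few}) there are fewer than $c$ such visits. Every
other finished visit moves down one level, so there are fewer than $s+c\le2c$
of those. With one unfinished visit, this gives at most $4c$ visits of at most
three rounds each.

(b) Consider only visits by active sizes. Visits to the same block that begin
in the same round end together and have the same verdict. We count them as one
{\em tour}. Let $V_i$ be the number of tours at height $i$, and $D_i$ the
number of those with verdict down. We proceed in four steps.

{\em Each block has at most $2c$ tours with verdict up.} Each such tour gives
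an $h$-heavy union of two consecutive rounds. The unions that start with an
even-numbered round are disjoint, and so are the others. Apply (\ref{few}).

{\em Each non-leaf block $v$ has at most $6c+1$ tours.} At most $4c$ of them
are started by an up verdict at a child. Any other visit to $v$ is either that
size's first visit to $v$, or its first since an up verdict at $v$. Sizes in
$v$ that are together at a proper ancestor of $v$ stay together until they
reach $v$. So first visits account for one tour, and each tour of $v$ with
verdict up accounts for at most one more.

{\em For every $i$, $D_i\le18c$.} Let $\nu(x)$ be the number of finished
$x$-rounds. Take a block $v$ and write $x=x_v$, $y=y_v$. Every finished
$y$-round is $x$-heavy, so it contains the finishing request of some $x$-round.
Mark the last such request in each finished $y$-round. Exactly $\nu(x)-\nu(y)$
finishing requests of $x$-rounds remain unmarked.

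Let a tour of $v$ see rounds finish at times $t_1<t_2<t_3$. If $t_1$ and $t_2$
are both marked, then $y$-rounds finish in both $[t_1,t_2)$ and $[t_2,t_3)$. So
$(t_1,t_3]$ contains a whole finished $y$-round, and the verdict is up. Hence
$v$ has at most $2(\nu(x_v)-\nu(y_v))$ tours with verdict down.

Sum this over the blocks of height $i$ with $x_v\ge h$. Their values $x_v$ are
consecutive multiples of $w=2^ig$, and $y_v=x_v+2w$. The sum telescopes, and by
(\ref{few}) it is at most $4c$. Any other block $[K,K+w)$ containing an active
size has $h-w<K<h+w$. There are at most two such blocks, and neither is a leaf.
They contribute at most $2(6c+1)\le14c$.

{\em For every $i$, $V_i\le54c(i+1)$.} The two roots give $V_s\le14c$. Below
the roots, every tour is started by the verdict of another tour. An up verdict
starts at most one tour, a down verdict at a leaf at most one, and any other
down verdict at most two. Thus $V_0\le D_0+2D_1\le54c$, and
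$V_i\le V_{i-1}+2D_{i+1}\le V_{i-1}+36c$ for $0<i<s$.

Each tour involves at most three rounds, which proves (b).
\end{proof}

\begin{lemma}\label{perms}
There is a constant $C_5\ge1$ and a choice of the permutations, depending only
on $N$ and $c$, such that whenever $\cost(\OPT,h,r)\le B$, fewer than $g$
active sizes $k$ have $\cost(\Sub(B),k,r)>C_5cB$.
\end{lemma}

\begin{proof}
The {\em transcript} of $(r,B,h)$ consists of $h$ and a list. The list has an
entry for each round of each block in which an active size takes part, in order
of the rounds' last requests. An entry records:
\begin{itemize}
\item the block, among those in the two relevant trees ($s+2$ bits);
\item the set of members that fail in the round ($2^{s-i}$ bits at height $i$);
\item whether this round and the block's previous round together are
$y_v$-heavy (one bit);
\item whether its last request equals that of the preceding entry (one bit).
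\end{itemize}
By Lemma~\ref{visits}(b) and (\ref{params}), the length of the list in bits is
at most
\[\sum_{i=0}^s162c(i+1)(s+4+2^{s-i})=O(c\,2^s)=O(cg).\]
Writing $h<2N$ also takes $O(cg)$ bits, since $cg\ge\sqrt N$. So there are at
most $2^{C_3cg}$ transcripts over all $(r,B,h)$, for a constant $C_3$.

The transcript determines the sequence of entries in which each active size $k$
takes part. The first is the first entry of its root. After any entry, the
number of rounds so far and the recorded verdict determine $k$'s next block.
Its next entry is the first entry of that block whose last request is strictly
later. If there is none, the sequence has ended.

Suppose $k$'s $t$th round is at height $i$. Let $X_{k,t}$ be the position in
$\pi(k,t,i)$ of the first member that never fails in that round. Size $k$
follows at most $X_{k,t}$ members in the round and pays at most $(C_2+1)B$ for
each. The finishing request costs at most $B$. So
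\[\cost(\Sub(B),k,r)\le(C_2+2)B\,Y_k,\qquad
\mbox{where }Y_k=\textstyle\sum_tX_{k,t}.\]
The numbers $Y_k$ depend only on the transcript and the permutations.

Fix a transcript, and choose all permutations independently and uniformly. The
$X_{k,t}$ are then independent. By (\ref{half}), $\Pr[X_{k,t}>j]\le2^{-j}$, so
$(3/2)^{X_{k,t}}$ has expectation at most 3. By Lemma~\ref{visits}(a) and
Markov's inequality, for a large enough constant $C_4$,
\[\Pr[Y_k>C_4c]\le3^{12c}(2/3)^{C_4c}\le2^{-(C_3+3)c}.\]
There are at most $\binom Ng\le(e2^c)^g$ sets of $g$ active sizes. Hence the
probability that some transcript has $g$ active sizes with $Y_k>C_4c$ is at
most
\[2^{C_3cg}\,(e2^c)^g\,2^{-(C_3+3)cg}=(e\,4^{-c})^g<1.\]
Fix permutations for which this does not happen, and put $C_5=(C_2+2)C_4$.
\end{proof}

Such permutations can be found by a finite search. It remains to remove the
budget, which we do by the usual doubling method for combining on-line
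algorithms (see, e.g., \cite{ABM}).

\restate{main}{\mainthm}
\begin{proof}
Let $T_0$ be the first positive cost in $r$; earlier requests are free. Put
$T_j=2^jT_0$ and $B_j=T_j/(C_5c)$. For $j=0,1,\ldots$, algorithm $A$ follows
\LL\ as long as \LL's cost is at most $T_j$. It then follows $\Sub(B_j)$ as
long as that algorithm's cost is at most $T_j$. Both are simulated from the
start of $r$, and their costs include the current request.

Each of these two episodes costs at most $2T_j$, because $W$ of a prefix is at
most the cost of any algorithm on it. If either algorithm pays at most $T_j$ on
all of $r$, then $A$ never passes stage $j$ and pays at most $8T_j$. Taking the
least $j$ with $T_j\ge\cost(\LL,k,r)$ proves the last claim of the theorem.

Now fix $h$ with $0<\cost(\OPT,h,r)<\infty$; the other cases are trivial. Let
$k\ge h$ lie in $[N,2N)$. If $N\le c$ or $k\ge h+N/c$, then $k/(k-h+1)\le2c$,
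and \LL's guarantee suffices. All remaining sizes have $h/2<N<2h$, which leaves
at most two values of $N$.

For each of them, apply Lemma~\ref{perms} with the least $j$ such that
$B_j\ge\cost(\OPT,h,r)$. All but $g$ active sizes satisfy
\[\cost(A,k,r)\le8T_j\le16\,C_5\,c\cdot\cost(\OPT,h,r).\]
At most $2g$ of the remaining sizes are inactive. So each such $N$ contributes
at most $3g=O(\sqrt{h/c}+h2^{-c})$ exceptions.
\end{proof}

\section{Upper Bounds on Loose Competitiveness}

The next lemma is a variant of Young's argument \cite{Young02} that the optimal
cost can halve only a few times before it becomes negligible.

\begin{lemma}\label{convert}
Suppose that for every $r$ and $h\le n$, all but at most $n/(2R)$ of the sizes
$k\in[h,n]$ satisfy $\cost(A,k,r)\le c\cdot\cost(\OPT,h,r)$. Then $A$ is
$(\epsilon,\delta,n)$-loosely $2c$-competitive.
\end{lemma}

\begin{proof}
For $j=0,\ldots,\lceil\log(1/\epsilon)\rceil$, put
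$\theta_j=2^j\epsilon S(r)/c$. Let $h_j$ be the least $h\le n$ with
$\cost(\OPT,h,r)\le\theta_j$, if there is one. Discard the exceptional sizes
for every $h_j$. There are at most $2\log(2/\epsilon)$ indices $j$, so at most
$\delta n$ sizes are discarded.

Let $k$ be any other size. If $\cost(\OPT,k,r)$ exceeds every $\theta_j$, then
it exceeds $S(r)/c$, and (\ref{loosedef}) holds trivially. Otherwise take the
least $j$ with $\cost(\OPT,k,r)\le\theta_j$. Then $k\ge h_j$, so
$\cost(A,k,r)\le c\theta_j$. This equals $\epsilon S(r)$ if $j=0$, and is at
most $2c\cdot\cost(\OPT,k,r)$ if $j>0$.
\end{proof}

\restate{loose}{\loosethm}
\begin{proof}
(a) \LL\ gives the bound $n$. For the other bound, use Theorem~\ref{main} with
$c$ a large constant times $R^2/n+\log R$. Then
$C(\sqrt{n/c}+n2^{-c})\le n/(2R)$, and Lemma~\ref{convert} applies. For
$n\ge R^2$ one value $c=O(\log R)$ always suffices, which proves
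Corollary~\ref{loosecor}.

(b) If $R\le1/\epsilon$, let size $k$ run the algorithm of Theorem~\ref{rand}
against the off-line size $k-\lfloor k/(2R)\rfloor$. For $k\le n$ its ratio is
$O(1+\log\min\{n,R\})$. This off-line size is below $h$ for at most $n/(2R)$ of
the sizes $k\in[h,n]$, so Lemma~\ref{convert} applies.

If $R>1/\epsilon$, run a random member of $\Team(k,k,m)$ with
$m=\min\{k,\lceil2C_1/\epsilon\rceil\}$. By Lemma~\ref{team}, the expected cost
is at most
\[O(1+\log m)\cdot\cost(\OPT,k,r)+(\epsilon/2)S(r).\]
A sum of two terms is at most twice the larger, so (\ref{loosedef}) holds for
every $k\le n$ with $c=O(1+\log\min\{n,1/\epsilon\})$.
\end{proof}

\section{Lower Bounds on Loose Competitiveness}

All the lower bounds use one construction. It attacks groups of consecutive
sizes in turn, with the classical adversaries for paging \cite{ST,Fiat,Young91}.
The attacks get geometrically shorter, so that later ones add little to the
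optimal cost at earlier sizes.

\begin{lemma}\label{stack}
Let $q,g,\ell$ be positive integers with $g\le4q$, and let $A$ be an on-line
paging algorithm. There is a sequence $r$ on which every $k\in[q,q+\ell g)$
satisfies
\[\cost(A,k,r)>\phi\,2^{-\ell}|r|\quad\mbox{and}\quad
\cost(A,k,r)\ge\Omega(\gamma)\cdot\cost(\OPT,k,r),\]
where
\begin{itemize}
\item[(a)] $\phi=1/g$ and $\gamma=q/g^2$, if $A$ is deterministic;
\item[(b)] $\phi=1$ and $\gamma=q/g$, if $A$ is \lru\ or \fifo;
\item[(c)] $\phi=g/(4q+4(\ell+1)g)$ and $\gamma=\ln(1+q/g)$, for any $A$.
\end{itemize}
If $\ell=1$, then $\cost(\OPT,k,r)$ may be replaced by $\cost(\OPT,q,r)$.
\end{lemma}

\begin{proof}
Let $M$ be a large multiple of $2^\ell g$. The sequence has $\ell$ segments.
Segment $j$ has length $M_j=2^{-j}M>2^{-\ell}|r|$ and uses its own set of
$p_j=q+(j+1)g$ pages. It attacks the sizes in $Q_j=[q+(j-1)g,\,q+jg)$.

Fix $k\in Q_j$. Then $g<p_j-k\le2g$. For segment $i$, put $t=i-j+2$, so that
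$p_i-k\le tg$ and $M_i=2^{2-t}M_j$.

We first describe an off-line schedule for segment $i$. If $p_i\le k$, it pays
only for first requests. Otherwise cut the segment into pieces with at most $k$
distinct pages each. Start with an empty cache, evict only when it is full, and
never evict a page requested in the current piece. Apart from first requests,
this costs at most $p_i-k$ per piece after the first. Pieces of length $k$ give
\begin{equation}\label{optdet}
\cost(\OPT,k,r)\le\sum_{t\ge1}\frac{tg\,2^{2-t}M_j}{k}+o(M)
=\frac{8gM_j}{k}+o(M).
\end{equation}

(a) In segment $j$, cycle through the $g$ sizes in $Q_j$. Each time, request
one of the segment's pages that $A$ lacks at the current size. Every size in
$Q_j$ faults at least $M_j/g$ times. Compare with (\ref{optdet}).

(b) Request the segment's pages cyclically. Since $p_j>k$, both \lru\ and
\fifo\ fault on all $M_j$ requests. Compare with (\ref{optdet}).

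(c) Draw each request uniformly and independently from its segment's pages. Now
end each piece at its $k$th distinct page. In a segment $i$ with $p_i>k$, the
pieces have independent lengths with mean
\[\mu=\sum_{b=1}^k\frac{p_i}{p_i-k+b}\ \ge\ \frac kt\sum_{b=1}^k\frac1{g+b}
\ \ge\ \frac{k}{2t}\ln(1+k/g).\]
With probability tending to 1 as $M$ grows, there are at most $2M_i/\mu$
pieces. As $\sum_{t\ge1}t^22^{2-t}=24$, we then have
\begin{equation}\label{optrand}
\cost(\OPT,k,r)\le\frac{96\,gM_j}{k\ln(1+k/g)}+o(M).
\end{equation}
Whatever the past, each request of segment $j$ is a fault for $A$ at size $k$
with probability at least $g/p_j$. So $A$ has at least $gM_j/(2p_j)$ faults
with probability tending to 1, over the sequence and $A$'s coins. There are
finitely many sizes $k$. Hence some fixed $r$ satisfies (\ref{optrand}) and
$\cost(A,k,r)\ge gM_j/(4p_j)$ for all of them. Since $p_j\le k+2g\le9k$, this
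proves (c).

If $\ell=1$, the lower bound on $A$ is the same for all $k\in Q_1$, and we may
use (\ref{optdet}) or (\ref{optrand}) at $k=q$.
\end{proof}

\restate{tight}{\tightthm}
\begin{proof}
Apply Lemma~\ref{stack} with $q=h$ and $\ell=1$. For deterministic $A$, use the
stronger of (a) and (c). For randomized $A$, use (c).
\end{proof}

\restate{lower}{\lowerthm}
\begin{proof}
A single request shows that $c\ge1$. So we may assume that any bound we are
proving exceeds a large constant. Put
\[\lambda=\max\{1,\lfloor\tfrac14\log(1/\epsilon)\rfloor\},\qquad
g_0=\lfloor\delta n/\lambda\rfloor+1.\]
Then $2^\lambda\le\min\{1/\epsilon,\,2\epsilon^{-1/4}\}$ and
$n/g_0=\Theta(\min\{n,R\})$.

Given $g\ge g_0$, let $\ell=\lfloor\delta n/g\rfloor+1\le\lambda$ and
$q=n+1-\ell g$. Lemma~\ref{stack} then attacks $\ell g>\delta n$ sizes, all at
most $n$. We will have either $g\le n/4+1$, or else $\ell=1$ and $g\le n/2+1$.
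In both cases $q\ge n/4$ and $g\le4q$. So $c=\Omega(\gamma)$ whenever
$\phi\,2^{-\ell}\ge\epsilon$, and this is all that we need to check.

For (b), take $g=g_0$. Here $\phi=1$ and $2^{-\ell}\ge\epsilon$, so
$c=\Omega(n/g_0)$.

For (c), take $g=\max\{g_0,\lceil n\sqrt\epsilon\,\rceil\}$. We may assume that
$\min\{n,R,1/\epsilon\}$ is large, so $g\le n/4$. Now
$\phi\ge g/(12n)\ge\sqrt\epsilon/12$, and
$\phi\,2^{-\ell}\ge\epsilon^{3/4}/24\ge\epsilon$. The bound follows because
$n/g=\Theta(\min\{n,R,\epsilon^{-1/2}\})$.

For deterministic $A$, take $g=g_0$. If $n<\lambda/\delta$, then $g_0=1$ and
$\phi=1$, so $c=\Omega(n)$. Taking the largest such $n$ proves the last claim
of the theorem.

For (a), suppose $\epsilon\le\delta^2$, so that $R=O(\epsilon^{-3/4})$. We may
assume that $n/g_0^2$ exceeds a large constant $C'$. Then
$g_0\le(n/g_0)/C'=O(R)/C'$, so $2^\ell g_0\le O(1/\epsilon)/C'\le1/\epsilon$.
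This gives
\[c=\Omega(n/g_0^2)=\Omega(\min\{n,R^2/n\}).\]
Part (c) gives $c=\Omega(\log\min\{n,R\})$ as well. The two bounds together
yield (a).
\end{proof}

\section{Further Directions}

The algorithm of Theorem~\ref{main} solves off-line caching problems to find
its rounds, and obtains its permutations by exhaustive search. Is there an
efficient algorithm with the same guarantee? It is also tuned to one value of
$c$, and we do not know whether a single algorithm is optimal for all $c$ at
once.

Theorem~\ref{lower}(a) assumes $\epsilon\le\delta^2$. For larger $\epsilon$ our
upper bound and our other lower bounds still hold, but the best deterministic
ratio for each individual $n$ remains open. Finally, we have not optimized
constants. Is the randomized ratio of file caching $(1+o(1))\ln k$ when $h=k$,
as it is for paging?

\end{document}
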